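# A short proof of Stein's theorem on vertices and ends of small degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stein proved that a finite or infinite graph has at least two vertices or ends of small degree if it is vertex-minimally $k$-connected, edge-minimally $k$-edge-connected, or vertex-minimally $k$-edge-connected. We give a short, self-contained proof. One pigeonhole lemma deals with infinity in all three cases, and the rest of the argument never asks whether a side of a separation is finite. The only outside result used is König's lemma. In particular, the finite theorems of Hamidoune and Mader are reproved, not assumed.

## 1. The theorem

Let $k\ge1$ be an integer. Graphs are simple unless stated otherwise. They may have any cardinality and need not be locally finite. As usual, a $k$-connected graph has more than $k$ vertices, and a $k$-edge-connected graph has at least two. A graph has a property *vertex-minimally* (*edge-minimally*) if it has the property but loses it whenever a vertex (an edge) is deleted.

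A *ray* is a one-way infinite path. Two rays are equivalent if, for every finite vertex set $F$, they have tails in the same component of $G-F$. The equivalence classes are the *ends* of $G$. The *vertex-degree* (*edge-degree*) of an end is the supremum of the sizes of sets of disjoint (edge-disjoint) rays in it. A *point* of $G$ is a vertex or an end.

**Theorem** (Stein [11, Theorem 4(b)–(d) and Corollary 12]). *In each of the following cases, $G$ has at least two small points.*

| Case | Hypothesis on $G$ | Small vertices | Small ends |
|---|---|---|---|
| (b) | vertex-minimally $k$-connected, $G\ne K_2$ | degree $\le\frac32k-1$ | vertex-degree $\le k$ |
| (c) | edge-minimally $k$-edge-connected, parallel edges allowed | degree $\le k$ | edge-degree $\le k$ |
| (d) | vertex-minimally $k$-edge-connected | degree $\le k$ | vertex-degree $\le k$ |

In (c) and (d), small vertices have degree exactly $k$. The exclusion of $K_2$ in (b) is tacit in [11]. It concerns only $k=1$ and is necessary, since $1>\frac32-1$.

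These three statements are the main result of [11], whose lettering we keep. Part (a) there is a quoted theorem of Mader [8] and is not treated here. Part (a′) is an observation about trees, which we recover at the end of Section 4.

### Previous work

For finite graphs, one small vertex was found by Chartrand, Kaugars and Lick [2] and Mader [7] in case (b), and by Lick [5] in case (c). Two small vertices were found by Hamidoune [4] in case (b), and by Mader [6, 9] in cases (c) and (d).

The only proof for infinite graphs that I know of is Stein's. It handles infinity differently in each case.

- Case (b) uses a structural lemma imported from [10, Lemma 5.2], Menger's theorem, and a case distinction on finite and infinite components. It quotes Hamidoune's theorem for finite graphs.
- Case (c) uses a second imported lemma [10, Lemma 3.2] and a lemma on nested regions.
- Case (d) constructs nested regions using the edge version of Menger's theorem.

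### What is new

The contribution is a simpler proof, with three changes.

1. **One reduction replaces all three infinite arguments.** Stein obtains ends from sequences of regions, each of which avoids the boundary of its predecessor. Arranging this takes work, and Lemma 1 shows that it is unnecessary: strict monotonicity is enough. So we may simply try to maximise one side of a separation, as in a finite graph. If that fails, we get a small end. Both imported lemmas and both uses of Menger's theorem disappear.
2. **The second point in (b) is found directly**, by starting again from a separator through the first. This replaces both the case distinction and the appeal to Hamidoune's theorem.
3. **A one-line degree count in (d)** replaces the auxiliary Lemma 13 of [11].

The uncrossing steps in Lemmas 3 and 4 are classical. They go back to [2, 7, 9], and I follow their form in [11]. Lemma 1 has close relatives for vertex separations in Carmesin, Lehner and Möller [1, Lemma 3.1] and, for locally finite graphs, in [3, Lemma 7.5]. Its ray is constructed as in [1]. Its pigeonhole step adapts the standard proof that an edge lies in only finitely many minimal cuts of a given finite size [12]. Everything needed is proved below.

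## 2. The infinite step

A *separation* of $G$ is an ordered pair $(A,B)$ of disjoint nonempty vertex sets, called its *sides*. Its *separator* consists of the vertices outside $A\cup B$ together with the edges between $A$ and $B$. Any path with a vertex in $A$ and a vertex outside $A$ contains an element of the separator.

A vertex set *contains* an end if it contains a tail of every ray of that end. Disjoint sets cannot contain the same end. If the separator of $(A,B)$ is finite and a ray has a tail in $A$, then $A$ contains the end of that ray. We call a vertex set connected if it induces a connected subgraph.

**Lemma 1.** *Let $(A_n,B_n)$, $n\ge0$, be separations of a graph or multigraph, with separators $S_n$ of size at most $k$. Suppose that every $A_n$ is connected and that $B_0\subsetneq B_1\subsetneq\cdots$. Then $A_0$ contains an end of vertex-degree at most $k$. If every $S_n$ consists of edges, this end has edge-degree at most $k$.*

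*Proof.* Pick $w_m\in B_{m+1}\setminus B_m$ for each $m$. These vertices are distinct, and those with $m\ge n$ lie in $A_n\cup S_n$. So each $A_n$ contains all but finitely many $w_m$. We claim that

$$\text{every vertex lies in only finitely many }A_n.\tag{1}$$

Suppose that $v$ lies in infinitely many. Choose a largest set $K$ for which
$$I=\{n: v\in A_n\text{ and }K\subseteq S_n\}$$
is infinite. This is possible because $K=\emptyset$ qualifies and every candidate has size at most $k$. Fix $i\in I$ and a path $P$ in $G[A_i]$ from $v$ to some $w_m$. Then $P$ contains no element of $K$. For each $n\in I$ with $n>m$, the path $P$ runs from $A_n$ to $B_n$, so it contains an element of $S_n$. Hence some vertex or edge of $P$ lies in $S_n$ for infinitely many $n\in I$. Adding it to $K$ gives a contradiction, which proves (1).

Pick $v_n\in A_n\cap A_{n+1}$, and join $v_n$ to $v_{n+1}$ by a path $P_n$ in $G[A_{n+1}]$. The union of these paths is connected, and by (1) it is infinite and locally finite. By König's lemma it contains a ray $R$. The paths $P_m$ with $m\ge n$ avoid $B_n$, and $S_n$ is finite, so $R$ has a tail in $A_n$. Thus every $A_n$ contains the end of $R$.

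Take any $k+1$ rays of this end. By (1), some $A_n$ contains none of their first vertices. Each of the rays enters $A_n$, so each contains an element of $S_n$. Two of them therefore share an element of $S_n$. This proves both degree bounds. ∎

## 3. The common reduction

From now on $G$ satisfies (b), (c) or (d). We set aside $G=K_{k+1}$ in (b), where then $k\ge2$, and $G=K_2$ in (d). In these graphs all vertices are small.

A *cut* of a graph is a partition $(A,B)$ of its vertex set into two nonempty sets. Its *size* is $e(A,B)$, the number of edges between $A$ and $B$. We define the *critical* separations of $G$ as follows.

- **Case (b):** the separations whose separator consists of $k$ vertices and no edges. By the minimality of $G$, every vertex lies in such a separator.
- **Case (c):** the cuts of $G$ of size $k$. By the minimality of $G$, every edge crosses such a cut.
- **Case (d):** the minimum-size cuts of $G-x$, for each vertex $x$. By the minimality of $G$, these have size less than $k$. The separator in $G$ consists of $x$ and the edges of the cut.

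In every case critical separations exist, their separators have size at most $k$, and they remain critical when their sides are swapped. A critical separation $(A,B)$ is *extreme* if no critical separation $(A',B')$ has $B'\supsetneq B$.

**Lemma 2.** *If $(A_0,B_0)$ is critical, then $A_0$ contains a small end, or there is an extreme separation $(A,B)$ with $B\supseteq B_0$.*

*Proof.* Given a critical separation $(A,B)$, we can make $A$ connected by keeping one component of $G[A]$ and moving the others into $B$. The result is still critical, because its separator has the same vertices and no new edges.

Suppose that no extreme separation has $B\supseteq B_0$. Starting from $(A_0,B_0)$, we can then alternate forever between making $A$ connected and passing to a critical separation with strictly larger $B$. Lemma 1 gives a small end in $A_0$. ∎

## 4. Edge-connectivity: cases (c) and (d)

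Any two separations $(A,B)$ and $(C,D)$ satisfy

$$e(A\cap C,\,B\cup D)+e(A\cup C,\,B\cap D)\le e(A,B)+e(C,D).\tag{2}$$

Indeed, every edge counted on the left is counted on the right. An edge counted twice on the left joins $A\cap C$ to $B\cap D$, so it is counted twice on the right.

**Lemma 3.** *In cases (c) and (d), if $(A,B)$ is extreme, then every vertex of $A$ is small.*

*Proof in case (c).* Suppose that some edge has both endvertices in $A$. It crosses a critical cut $(C,D)$, so $A$ meets both $C$ and $D$. By symmetry assume that $B$ meets $D$. Then both pairs on the left of (2) are cuts of $G$. Each has size at least $k$, and hence exactly $k$. So $(A\cap C,B\cup D)$ is critical with $B\cup D\supsetneq B$, a contradiction.

Thus $A$ spans no edge, and its vertices have degree at most $e(A,B)=k$.

*Proof in case (d).* Let $x$ be the vertex outside $A\cup B$. It suffices to show that every vertex of $A$ has a neighbour in $B$. For then, as $G$ is simple, every $y\in A$ satisfies
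$$d(y)\le 1+|A\setminus\{y\}|+e(\{y\},B)\le 1+e(A,B)\le k.$$

Suppose that $y\in A$ has no neighbour in $B$. Let $(C,D)$ be a minimum cut of $G-y$, named so that $x\in D$. The vertex $y$ has a neighbour in $C$, since otherwise $(C,D\cup\{y\})$ would be a cut of $G$ of size less than $k$. This neighbour is not in $B\cup\{x\}$, so $A\cap C\ne\emptyset$. Also $B\cap D\ne\emptyset$. Otherwise $B\subsetneq C$, and the critical separation $(D,C)$ would contradict extremality.

Thus $(A\cap C,B\cup D)$ is a cut of $G-y$, and $(A\cup C,B\cap D)$ is a cut of $G-x$. The second has size at least $e(A,B)$. By (2), the first has size at most $e(C,D)$, so it is critical. But $B\cup D\supseteq B\cup\{x\}$, again contradicting extremality. ∎

**Proof of (c) and (d).** By Lemmas 2 and 3, for every critical $(A_0,B_0)$ there is a critical $(A,B)$ with $B\supseteq B_0$ such that $A$ contains a small point. Take one such $(A,B)$, and apply the same statement to $(B,A)$. This gives a critical $(A',B')$ with $B'\supseteq A$ such that $A'$ contains a small point. Since $A$ and $A'$ are disjoint, the two points are distinct. ∎

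*Remark (trees).* In case (c), $B\supseteq B_0$ implies $A\subseteq A_0$, so each side of each critical cut contains a small point. For $k=1$ the graph is a tree, and it follows that every component of $G-v$ contains a small point, for every vertex $v$. The degrees in an uncountable tree have supremum $|G|$, so such a tree has at least $|G|$ small points. Together with (c), this gives the bounds in part (a′) of [11, Theorem 4].

## 5. Vertex-connectivity: case (b)

Here every vertex in the separator of a critical separation has a neighbour in each side. Otherwise the other $k-1$ vertices of the separator would disconnect $G$.

Call a side of a critical separation *thin* if it has at most $k/2$ vertices. Every vertex of a thin side $X$ is small, because its degree is at most $|X|-1+k\le\frac32k-1$.

**Lemma 4.** *Let $(A,B)$ be extreme, and let $(C,D)$ be a critical separation whose separator contains a vertex $y\in A$. Then one of $A,B,C,D$ is thin.*

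*Proof.* Let $S$ and $T$ be the separators of $(A,B)$ and $(C,D)$. For $X\in\{A,B\}$ and $Y\in\{C,D\}$, call $X\cap Y$ a *corner*, with *border*
$$(X\cap T)\cup(S\cap T)\cup(S\cap Y).$$
For example, the border of $A\cap C$ separates it from $B\cup D$. The border sizes of the opposite corners $A\cap C$ and $B\cap D$ sum to $|S|+|T|=2k$.

If the border of $A\cap C$ has size at most $k$, then $A\cap C$ is empty. Otherwise $(A\cap C,B\cup D)$ would be critical, and $B\cup D\supsetneq B$ because $y$ has a neighbour in $D$ but none in $B$. If instead that border has size greater than $k$, then the border of $B\cap D$ has size less than $k$, so $B\cap D$ is empty by $k$-connectivity.

Hence one of $A\cap C$ and $B\cap D$ is empty and has a border of size at most $k$. Swapping $C$ and $D$, the same holds for one of $A\cap D$ and $B\cap C$. The two corners so found are the two corners of one side $Z\in\{A,B,C,D\}$. As they are empty, both their borders contain all of $Z$. Together these borders also cover the $k$ vertices of the separator belonging to $Z$. So $2|Z|+k\le2k$, and $Z$ is thin. ∎

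**Proof of (b).** Suppose that $G$ has at most one small point. Then some side of a critical separation contains no small end, so Lemma 2 gives an extreme separation, and Lemma 4 gives a thin side. All vertices of this side are small, so it is a singleton $\{z\}$, and $d(z)\le k$. Since $z$ is the only small point, there is no small end, and $\{z\}$ is the only thin side.

Take a critical separation $(A_0,B_0)$ with $z$ in its separator, named so that $A_0$ contains at most $k/2$ neighbours of $z$. By Lemma 2 there is an extreme $(A,B)$ with $B\supseteq B_0$. Every vertex outside $A_0$ lies in $B_0$ or has a neighbour there, so $A\subseteq A_0$. Hence neither $A$ nor $B$ equals $\{z\}$, and so neither is thin.

In particular $|A|>k/2$, so some $y\in A$ is not adjacent to $z$. Take a critical separation $(C,D)$ with $y$ in its separator. Both $C$ and $D$ contain a neighbour of $y$, so neither equals $\{z\}$. Thus none of $A,B,C,D$ is thin, contradicting Lemma 4. ∎
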